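\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{exam}[thrm]{Example}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\TV}{\operatorname{T.V.}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RP}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\title{Transonic Fanno--Rayleigh Flows Through Variable Nozzles:\\
A Counterexample and a Sharp Existence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chou, Hong, Huang and Quita stated that the Euler equations with friction and heating have global bounded transonic entropy solutions, with positive velocity, in a semi-infinite nozzle. We show that this theorem is false as stated, so it cannot be proved at full strength. Its conclusion fails in every contracting nozzle with friction that meets its hypotheses. We then give a short proof of a corrected theorem. Let the data be within $\delta$ of a sonic state in BV, and let the source have BV size $\ve$. An entropy solution with positive velocity exists up to time $T$ in a nozzle of length $L$ whenever $\ve T\le\delta$ or $\ve L\le\delta^2$. In the second case it is global in time. The alternative is sharp up to constants. The proof uses the ordinary Glimm scheme and needs no sign condition on the source.
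\end{abstract}

\section{Introduction}

Liu's analysis of transonic duct flow \cite{Liu82} identified the contracting duct as the unstable geometry. Chou, Hong, Huang and Quita \cite{CHHQ} proposed that friction and heating give global existence there. We set out to simplify their proof, but \emph{their Main Theorem is false as stated, and so we do not prove it}. We disprove it, and we prove a corrected statement by a short argument. All our remarks on \cite{CHHQ} refer to the arXiv version of November 2016.

Let $\rho,u,P$ be the density, velocity and pressure. Put $m=\rho u$, $E=\frac12\rho u^2+P/(\gamma-1)$ and $c=\sqrt{\gamma P/\rho}$, where $1<\gamma\le\frac53$. The nozzle has a Lipschitz cross section $a(x)>0$, friction coefficient $\alpha\ge0$ and heating $\beta q(x)$. Its inlet is at $x=0$. The state $U=(\rho,m,E)$ satisfies
\begin{equation}\label{sys}
U_t+F(U)_x=G(x,U),\qquad U(x,0)=U_0(x),\qquad U(0,t)=U_B(t),
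\end{equation}
where $h_1=-a'/a$, $h_2=-\alpha/\sqrt a$ and
\begin{align*}
F(U)&=\big(m,\ \rho u^2+P,\ u(E+P)\big),\\
G(x,U)&=h_1\big(m,\ \rho u^2,\ u(E+P)\big)+h_2\,\rho u|u|\,(0,1,u)+\beta q\,(0,0,1).
\end{align*}
The data lie near a \emph{sonic state} $U_*$, that is, one with $\rho_*>0$ and $u_*=c_*>0$. In \cite{CHHQ}, all of $U_B=(\rho_B,m_B,E_B)$ is prescribed if the inlet is initially supersonic. Otherwise only $\rho_B$ and $m_B$ are prescribed. The hypotheses there are:
\begin{enumerate}
\item[(A$_1$)] $\rho_0,m_0,E_0$ are positive, bounded and of small variation, and $q\ge0$;
\item[(A$_2$)] the $L^1$ norms of $h_1',h_2',q'$ are at most some constant $a^*$;
\item[(A$_3$)] $\frac{7-\gamma}{3}h_1u_0+\frac43h_2u_0-\frac{\gamma(\gamma-1)}{\rho_0c_0^2}\beta q<0$;
\item[(A$_4$)] for each small $\epsilon'>0$ there is $\mathcal C>0$ with $\min m_B>(1+\epsilon')\TV\{U_0\}+(1+\epsilon'+\epsilon'^2)^2\mathcal C$.
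\end{enumerate}
The claim is that a generalized Glimm scheme then converges to a bounded entropy solution on $(0,\infty)\times(0,\infty)$ with $u>0$.

We recall the related work. The BV theory starts from Lax \cite{Lax} and Glimm \cite{Glimm}. Liu \cite{Liu79} obtained global solutions for small integrable sources away from sonic states. Dafermos and Hsiao \cite{DH} combined Glimm's scheme with operator splitting, and obtained local solutions in general and global ones for dissipative sources. Sources that decay in time are treated in \cite{Chr}. Boundaries were studied by Goodman \cite{Good}, Dubois and LeFloch \cite{DL}, and Amadori \cite{Ama}; see \cite{SAM} for recent work on characteristic boundaries. At resonance there are BV bounds for scalar laws \cite{HT}, and stability results for a single transonic shock \cite{Liu82,Lien,HY}. For isentropic gas, compensated compactness gives global transonic solutions \cite{Tsuge,CS}. For barotropic gas in a finite nozzle, Rauch, Xie and Xin \cite{RXX} and Ohnawa and Suzuki \cite{OS} construct global piecewise smooth solutions near steady transonic flows.

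The finite-time half of our theorem is a boundary version of the local result of \cite{DH}. We have not found the global half in the literature. Its proof rests on two observations. Waves of the second and third families leave a finite nozzle. Waves of the first family may stand still, but sampling then cuts their rarefactions into small pieces, and we let the Glimm functional charge small pieces half price. The functional therefore decays on average, whatever the sign of the source.

The second observation is a discrete form of the spreading of rarefactions, due to Glimm and Lax \cite{GL}; see also \cite{BC,GG}. Position-dependent weights in a Glimm functional appear in \cite{CEGGP}. We select the sampling points by the method of conditional expectations \cite{AS}. No lemma of \cite{CHHQ} is used, and its contraction matrices are not needed.

For $L=T=\infty$, the next definition is the notion of solution used in \cite{CHHQ}.

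\begin{dfn}\label{def}
Let $0<L,T\le\infty$. A bounded measurable $U$, with $\rho>0$ and $P\ge0$, is an entropy solution on $(0,L)\times(0,T)$ with inlet state $U_B$ if
\begin{equation}\label{ent}
\iint\big(\eta(U)\phi_t+\zeta(U)\phi_x+D\eta(U)G\,\phi\big)\,dx\,dt
+\int\eta(U_0)\phi(x,0)\,dx+\int\zeta(U_B)\phi(0,t)\,dt\ge0
\end{equation}
for all $0\le\phi\in C^1_c([0,L)\times[0,T))$ and all $C^2$ pairs with $\eta$ convex and $D\zeta=D\eta\,DF$. It is a weak solution if \eqref{ent} holds for the pairs $\pm(U_i,F_i)$, $i=1,2,3$.
\end{dfn}

\begin{thrm}\label{choke}
Let $\alpha>0$, let $a$ be bounded, and assume {\rm(A$_2$)} and $\inf m_B>0$. Then \eqref{sys} has no weak solution on $(0,\infty)\times(0,\infty)$ with $u\ge0$, whatever $U_0$, $\rho_B$ and $E_B$ are.
\end{thrm}

Every straight or contracting nozzle has bounded $a$. Example \ref{ex} gives such nozzles, with constant sonic data, that satisfy (A$_1$)--(A$_4$). So the theorem of \cite{CHHQ} is false. It also fails for a second reason: Theorem \ref{super} shows that $E_B$ cannot in general be maintained at an initially supersonic inlet.

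The corrected statement takes both obstructions into account. Write $\|f\|=\sup|f|+\TV\{f\}$, taken over $[0,L]$ or $[0,T]$, and let $0\cdot\infty=0$. If $E_B$ is not given, put $E_B=E_*$.

\begin{main}
There are $\delta_0,C>0$, depending only on $\gamma$ and $U_*$, with the following property. Let $0<L,T\le\infty$, $0<\delta\le\delta_0$ and $\ve=\|(h_1,h_2,\beta q)\|$. Assume that $\|U_0-U_*\|+\|U_B-U_*\|\le\delta$ and that
\begin{equation}\label{alt}
\ve T\le\delta\qquad\text{or}\qquad\ve L\le\delta^2 .
\end{equation}
Then there are a function $\widehat E_B$ of locally bounded variation and an entropy solution $U$ on $(0,L)\times(0,T)$, with inlet state $\widehat U_B=(\rho_B,m_B,\widehat E_B)$, such that:
\begin{enumerate}
\item[\rm(i)] $\|U(\cdot,t)-U_*\|\le C\delta$ for all $t<T$. In particular $\rho$, $P$ and $u$ have positive lower bounds.
\item[\rm(ii)] $U$ is the $L^1_{loc}$ limit of a subsequence of Glimm approximations. If $\ve T\le\delta$, almost every sampling sequence gives such a limit.
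\item[\rm(iii)] If $U_B$ is continuous, then $\widehat U_B=U_B$ as long as the inlet stays supersonic. That is, they agree on $(0,t_*)$ for some $t_*\in[0,T]$, and either $t_*=T$ or $u\le c$ at $\widehat U_B(t_*+)$.
\end{enumerate}
\end{main}

The first alternative in \eqref{alt} allows $L=\infty$, and the second allows $T=\infty$. The nozzle may contract or expand, and (A$_3$) and (A$_4$) are not assumed. By Theorem \ref{sharp}, condition \eqref{alt} cannot be improved except in its constants. We prescribe no condition at $x=L$, and we do not claim uniqueness.

Section 2 collects facts on the Riemann problem. Section 3 defines the scheme and estimates one time step. Section 4 proves the Main Theorem. Section 5 contains the negative results, and the proof of Theorem \ref{choke} given there can be read at once.

\section{Solutions of Riemann problems near the sonic state}

The characteristic speeds are $\lambda_1=u-c$, $\lambda_2=u$ and $\lambda_3=u+c$. We abbreviate $\lambda=\lambda_1$, so that $\lambda(U_*)=0$. Put $v=u_*/2$ and $\Lambda=3u_*$. Vectors carry the $\ell^1$ norm, and $s^\pm=\max(\pm s,0)$. Until Section 4.2, the constants $C$ and $O(\cdot)$ depend only on $\gamma$ and $U_*$.

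Apart from Helly's theorem, the existence proof quotes only the following classical facts about the \emph{homogeneous} system.

\begin{thrm}[\cite{Lax,Glimm}; see {\cite[Chapters 17--19]{Smo}}]\label{classical}
For $U,U'$ near $U_*$, the Riemann problem for $U_t+F(U)_x=0$ has a self-similar entropy solution $\RP(U,U';\xi)$, $\xi=x/t$. It consists of a $1$-wave with speeds in $(-v,v)$, followed by a contact discontinuity and a $3$-wave with speeds in $(v,\Lambda)$.

Let $\sigma_2$ be the jump of $\rho$ across the contact. For $i=1,3$ let $\sigma_i$ be the jump of $\lambda_i$ across the $i$-wave, which is a rarefaction if $\sigma_i>0$ and a Lax shock if $\sigma_i<0$. Then $\sigma=\sigma(U,U')$ is a $C^2$ map, and $|\sigma|$ is comparable to $|U'-U|$. If $\sigma'=\sigma(U',U'')$, then
\begin{equation}\label{glimm}
|\sigma(U,U'')-\sigma-\sigma'|\le C_0D(\sigma,\sigma'),\qquad
D(\sigma,\sigma')=\sum_{i>i'}|\sigma_i||\sigma'_{i'}|+\sum_{i=1,3}\big(|\sigma_i||\sigma_i'|-\sigma_i^+\sigma_i'^+\big).
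\end{equation}
\end{thrm}

The entropy inequality holds for all convex entropies at once. Indeed, up to affine terms these have the form $\rho f(P\rho^{-\gamma})$ with $f'\le0$, and $P\rho^{-\gamma}$ increases when a particle crosses a Lax shock. We take $\RP$ right-continuous in $\xi$. Note that $D$ is subadditive in each argument and that $0\le D(\sigma,\sigma')\le|\sigma||\sigma'|$.

Let $A=D_{U'}\sigma(U_*,U_*)$. Its rows are left eigenvectors of $DF(U_*)$. Since $\sigma$ is $C^2$ and vanishes on the diagonal, states within distance $r$ of $U_*$ satisfy
\begin{align}
\sigma(U,U')&=A(U'-U)+O(r|U'-U|),\label{T1}\\
\sigma(U+p,U')-\sigma(U,U')&=-Ap+O(r|p|),\label{T2}\\
|\sigma(U+p,U'+p')-\sigma(U,U')|&\le C\big(|p'-p|+|p||U'-U|\big).\label{T3}
\end{align}

At the inlet we use $(\rho,m,\lambda)$ as coordinates. Let $e=\partial U/\partial\lambda$ at $U_*$, with $\rho$ and $m$ fixed.

\begin{lem}\label{k}
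We have $Ae=(k,k_2,k_3)$ with $k=\frac{\gamma+1}{2\gamma}\in[\frac45,1)$.
\end{lem}

\begin{proof}
The form $du-dP/(\rho c)$ vanishes on the second and third eigenvectors. On the first eigenvector, normalized by $d\lambda=1$, we have $du=-dP/(\rho c)=2/(\gamma+1)$. So the first row of $A$ is
\begin{equation}\label{ell}
\ell=\frac{\gamma+1}{4}\Big(du-\frac{dP}{\rho_*c_*}\Big).
\end{equation}
Along $e$ we have $d\rho=du=0$ and $dc=-1$, hence $dP=-2\rho_*c_*/\gamma$.
\end{proof}

\section{Glimm scheme and wave interaction estimates}

\subsection{The scheme}

Let $N$ run through the powers of $2$. Put $\D x=L/N$ if $L<\infty$, and $\D x=N^{-1/2}$ otherwise. Put $\D t=\D x/(2\Lambda)$, $x_j=j\D x$ and $t_n=n\D t$. We also write
\[
\lambda_B(t)=\lambda(U_B(t)),\qquad b_n=|U_B(t_{n+1})-U_B(t_n)|,\qquad\text{so that }\sum b_n\le\delta .
\]

At time $t_n$ we have a list of states $W_0^n,\dots,W_{N+1}^n$. The approximate solution equals $W_j^n$ on $(x_{j-1},x_j]\times[t_n,t_{n+1})$ for $1\le j\le N$. The inlet state is $W^n_0$, and $W^n_{N+1}=U_*$ for all $n$. Initially $W_0^0=U_B(0)$ and $W_j^0=U_0(x_j)$.

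Drop the index $n$, and let a sampling speed $\xi=\xi_n\in(-\Lambda,\Lambda)$ be given. With $Z_{-1}=W_0$, define for $0\le j\le N$
\[
Z_j=\RP(W_j,W_{j+1};\xi),\qquad
W_j'=\begin{cases}Z_{j-1},&\xi\ge0,\\ Z_j,&\xi<0.\end{cases}
\]
The new interior states are
\[
W_j^{n+1}=W_j'+\D t\,G(x_j,W_j'),\qquad1\le j\le N .
\]
The new inlet state $W_0^{n+1}$ has the $(\rho,m,\lambda)$ coordinates
\[
\big(\rho_B(t_{n+1}),\ m_B(t_{n+1}),\ \lambda(W_0')+\lambda_B(t_{n+1})-\lambda_B(t_n)\big).
\]

The number $s_n=\lambda(W_0')-\lambda(W_0)$ is the strength of the $1$-wave that leaves through the inlet. If $s_n\ne0$, then $W_0'$ lies on the right of a $1$-wave with speeds at most $\xi<0$, so $\lambda(W_0')<0$. Consequently
\begin{equation}\label{inlet}
\begin{aligned}
&W_0^n=U_B(t_n)&&\text{if $s_p=0$ for all $p<n$},\\
&\lambda(W_0^n)\le\lambda_B(t_n)-\lambda_B(t_p)&&\text{if $p$ is the last index below $n$ with $s_p\ne0$}.
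\end{aligned}
\end{equation}
In both cases $\lambda(W_0^n)\le C\delta$.

\subsection{Wave interaction estimates}

For $0\le j\le N$ let $\sigma^j=\sigma(W_j,W_{j+1})$. Let $\bar\lambda_j=\lambda(W_j)+\sigma_1^j$, which is the value of $\lambda$ just to the right of the $j$th $1$-wave. Define
\[
V=\sum_{j\le N}|\sigma^j|,\qquad Y=\sum_{j<N}\big(|\sigma_2^j|+|\sigma_3^j|\big),\qquad Q=\sum_{j<j'}D(\sigma^j,\sigma^{j'}).
\]
Since $W_{N+1}=U_*$, all the states lie within $CV$ of $U_*$.

Put $K=2C_0$, and fix $\omega\in(0,\frac12]$ with $2\omega(|k_2|+|k_3|)\le\frac1{40}$. For a threshold $\tau\ge0$, our functional is
\[
\Phi=\sum_{j=0}^N\Big[\psi(\sigma_1^j)+w_j\big(|\sigma_2^j|+|\sigma_3^j|\big)\Big]+KQ,\qquad
\psi(s)=|s|-\tfrac12\min(s^+,\tau),\qquad w_j=\omega\Big(2-\frac jN\Big).
\]
The function $\psi$ is convex and $1$-Lipschitz, and $|s|/2\le\psi(s)\le|s|$. Thus $\omega V\le\Phi\le2V$ when $KV\le1$. Moreover
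\begin{equation}\label{psi}
\psi(s+s')\le\psi(s)+\psi(s')+\tfrac\tau2\one\{s>0,\ s'>0\}.
\end{equation}
This is immediate when $s,s'$ have the same sign. Otherwise $s+s'$ lies between $s$ and $s'$, and convexity applies.

\begin{thrm}\label{step}
There is $V_0>0$ such that, if $V$, $\delta$ and $\ve\D t$ are at most $V_0$, then for every $\xi$
\begin{equation}\label{onestep}
\Phi^{n+1}+\tfrac14|s_n|\le\Phi^n+X(\xi)+C(\ve\D t+b_n),
\end{equation}
where
\begin{align*}
X(\xi)={}&-\frac\tau2\sum_{j\le N}\one\{\lambda(W_j)+\tau\le\xi\le\bar\lambda_j-\tau\}-\frac{\omega Y}{N}\one\{0\le\xi<v\}\\
&+\frac\tau2\sum_{j<N}\one\{\lambda(W_{j+1})<\xi<\bar\lambda_j\}+\frac\tau2\one\{0\le\xi<\bar\lambda_N\}.
\end{align*}
\end{thrm}

\begin{proof}
We pass from the old list to the new one in five operations. The formula for $\Phi$ makes sense for each intermediate list, once a weight is attached to each jump.

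\emph{Splitting.} Insert $Z_j$ between $W_j$ and $W_{j+1}$. This splits $\sigma^j$ into a slow part $\mu^j$ and a fast part $\nu^j$, and we give both the weight $w_j$. Only a rarefaction can be cut, so $D(\mu^j,\nu^j)=0$ and $Q$ is unchanged. Also $\psi(\mu_1^j)+\psi(\nu_1^j)\le\psi(\sigma_1^j)$, with a gain of $\tau/2$ if $\mu_1^j,\nu_1^j\ge\tau$. This gives the first term of $X$.

\emph{Transport.} If $\xi\ge0$, lower the weight of $\nu^j$ to $w_{j+1}$ for each $j<N$. When $\xi<v$, all the $2$- and $3$-waves are in the fast parts, which gives the second term of $X$. If $\xi<0$, give $\mu^{j+1}$ the weight $w_j$. This costs nothing, because $\mu^{j+1}$ is then a pure $1$-wave.

\emph{Merging.} Consider the deletion of a state between two jumps $\sigma,\sigma'$ of equal weight, and put $D=D(\sigma,\sigma')$. By \eqref{glimm} and subadditivity, $Q$ changes by at most $-D+C_0DV$. By \eqref{psi}, $\Phi$ changes by at most
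\[
(C_0-K+KC_0V)D+\tfrac\tau2\one\{\sigma_1>0,\ \sigma_1'>0\}.
\]
The first term is nonpositive while $KV\le1$. The same computation shows that $V+KQ$ does not increase, so $V$ stays below twice its original value.

Now delete $W_1,\dots,W_N$. The jumps $\nu^j$ and $\mu^{j+1}$ both contain a $1$-rarefaction only if $\lambda(W_{j+1})<\xi<\bar\lambda_j$. This gives the third term of $X$. If $\xi\ge0$, delete $Z_N$ as well. Since $\nu^N_1>0$ requires $\xi<\bar\lambda_N$, this gives the fourth term. For $\xi\ge0$ the list is now $(W_0',\dots,W_N',U_*)$ with the correct weights, and $s_n=0$.

\emph{Reflection.} If $\xi<0$, the list is $(W_0,W_0',\dots,W_N',U_*)$, and its first jump is $(s_n,0,0)$. Deleting $W_0$ lowers $\Phi$ by at least $|s_n|/2$. Next replace $W_0'$ by the state $W_0'+p$ that has the same $\lambda$, but the density and momentum of $W_0$. Then $W_0'+p-W_0=s_ne+O(V|s_n|)$. By \eqref{T1} and Lemma \ref{k},
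\[
Ap=s_n(k-1,k_2,k_3)+O(V|s_n|).
\]
By \eqref{T2}, the replacement raises $\Phi$ by at most $(\frac15+\frac1{40}+CV)|s_n|\le\frac14|s_n|$. The net gain is at least $|s_n|/4$.

\emph{Source and data.} It remains to move the inlet state by $O(b_n)$, and to add $p_j=\D t\,G(x_j,W_j')$ to the interior states. We have $\max|p_j|+\sum|p_{j+1}-p_j|\le C\ve\D t$. By \eqref{T3}, the strengths change by at most $C(\ve\D t+b_n)$ in total, and so does $\Phi$.
\end{proof}

Let $\EE$ denote the mean over $\xi\in(-\Lambda,\Lambda)$, with the list at time $t_n$ fixed.

\begin{thrm}\label{mean}
Let $\tau=\delta/N$. If $V_0$ is small enough and $V,\delta\le V_0$, then
\[
\EE X\le\frac\delta N\,(C\delta-c_1\Phi),
\]
where $c_1>0$ depends only on $\gamma$ and $U_*$.
\end{thrm}

\begin{proof}
Put $V^\pm=\sum_j(\sigma_1^j)^\pm$ and $z=\lambda(W_0)^-$. By \eqref{inlet}, $\lambda(W_0)=-z+O(\delta)$, so $U_*-W_0=ze+O(\delta+V^2)$. Summing \eqref{T1} over the list gives
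\begin{equation}\label{sum}
\sum_{j\le N}\sigma^j=z\,(k,k_2,k_3)+O(\delta+V^2).
\end{equation}
The first component reads $V^-+kz=V^++O(\delta+V^2)$. The other two give $|\sigma_2^N|+|\sigma_3^N|\le Y+C(z+\delta+V^2)$. Absorbing $V^2$, we obtain
\begin{equation}\label{coer}
V\le C(V^++Y+\delta).
\end{equation}
Next, $\sum_{j<N}|\bar\lambda_j-\lambda(W_{j+1})|\le CY$. Hence \eqref{sum} and $k<1$ give
\[
\bar\lambda_N=\lambda(W_0)+\sum_j\sigma_1^j+O(Y)=(k-1)z+O(Y+\delta+V^2)\le C(Y+\delta+V^2).
\]
Now integrate the four terms of $X$. The intervals in the first term have total length at least $V^+-2\tau(N+1)\ge V^+-4\delta$. Therefore, for small $\delta$,
\[
2\Lambda\,\EE X\le\frac{\delta}{2N}\big[C(Y+\delta+V^2)-V^+\big]-\frac{\omega vY}{N}
\le\frac{\delta}{2N}\big[C(\delta+V^2)-V^+-Y\big].
\]
Apply \eqref{coer}, absorb $V^2$ once more, and use $\Phi\le2V$.
\end{proof}

\section{Existence of the entropy solution}

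\subsection{Stability and the choice of sampling speeds}

Let $\eta$ be a $C^1$ function on a small closed ball about $U_*$, and let $\phi$ be a test function. Put $\phi_j^n=\phi(x_j,t_n)$. The sampling error at step $n$ is
\[
d_n(\eta,\phi)=\D x\sum_{j=0}^N\phi^n_j\big(\eta(W_j')-\EE\,\eta(W_j')\big).
\]
Since $|W_j'-W_j|\le C(|\sigma^{j-1}|+|\sigma^j|)$, with $\sigma^{-1}=0$, we have for $V\le V_0$
\begin{equation}\label{d}
\EE d_n=0,\qquad|d_n|\le C\D x\,\|\eta\|_{C^1}\sup|\phi| .
\end{equation}

\begin{thrm}\label{stab}
Under the hypotheses of the Main Theorem, the sampling speeds can be chosen so that:
\begin{enumerate}
\item[\rm(a)] $V\le C\delta$ at all times $t_n<T$, for all large $N$;
\item[\rm(b)] $\sum_{t_n\le T'}|s_n|$ is bounded as $N\to\infty$, for each $T'<T$;
\item[\rm(c)] $\sum_nd_n(\eta,\phi)\to0$ as $N\to\infty$, for all $\eta$ and $\phi$.
\end{enumerate}
If $\ve T\le\delta$, almost every sequence $(\xi_n)$ has these properties.
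\end{thrm}

\begin{proof}
The error is bilinear in $(\eta,\phi)$. By \eqref{d}, it suffices to prove (c) for a fixed countable family $(\eta_l,\phi_l)$. We take the polynomials with rational coefficients, paired with a countable set of test functions that approximates each $\phi$ uniformly with supports in a common compact set. Write $d_{n,l}=d_n(\eta_l,\phi_l)$. Note that $\Phi^0\le C\delta$.

\emph{Case $\ve T\le\delta$.} Take $\tau=0$, so that $X\le0$. By induction from \eqref{onestep}, every sequence $(\xi_n)$ gives
\[
\Phi^n+\tfrac14\sum_{p<n}|s_p|\le C\delta\qquad(t_n<T).
\]
The induction closes because $V\le\Phi/\omega\le C\delta\le V_0$ for small $\delta_0$. This proves (a) and (b). If the $\xi_n$ are independent and uniform, the $d_{n,l}$ are martingale differences. So $\sum_nd_{n,l}$ has second moment at most $C_l\D x$. This is summable over our values of $N$, and (c) holds almost surely.

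\emph{Case $0<\ve L\le\delta^2$.} Here $L<\infty$. Take $\tau=\delta/N$ and put $\kappa=c_1\delta/N$. Then $\ve\D t=\ve L/(2\Lambda N)\le C\kappa\delta$. While $V\le V_0$, Theorems \ref{step} and \ref{mean} give
\begin{equation}\label{contr}
\EE\big(\Phi^{n+1}+\tfrac14|s_n|\big)\le(1-\kappa)\Phi^n+C\kappa\delta+Cb_n .
\end{equation}
By \eqref{d} there are weights $\theta_l>0$, independent of $n$ and $N$, such that $\sum_l\theta_ld_{n,l}^2\le N^{-2}$. Define
\[
J^n=\frac14\sum_{p<n}|s_p|+N^{1/2}\sum_l\theta_l\Big(\sum_{p<n}d_{p,l}\Big)^2,\qquad H^n=\Phi^n+(1-\kappa)^nJ^n .
\]
Since $\EE d_{n,l}=0$, we have $\EE J^{n+1}\le J^n+\frac14\EE|s_n|+N^{-3/2}$. For large $N$ we have $N^{-3/2}\le\kappa\delta$, so \eqref{contr} yields
\[
\EE H^{n+1}\le(1-\kappa)H^n+C\kappa\delta+Cb_n .
\]
\emph{Choose $\xi_n$ so that $H^{n+1}$ does not exceed its mean.} By induction,
\[
H^n\le\Phi^0+C\delta+C\sum_pb_p\le C\delta\qquad\text{for all }n .
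\]
This keeps $V\le C\delta\le V_0$ and proves (a). It also gives $J^n\le C\delta(1-\kappa)^{-n}\le C\delta\exp(C\delta t_n/L)$. Thus (b) holds. Each $\phi_l$ has compact support, so $|\sum_nd_{n,l}|\le C_lN^{-1/4}$, which proves (c).
\end{proof}

\subsection{Consistency and proof of the Main Theorem}

Constants may now depend on anything except $N$. By (a), the approximate solutions satisfy the bound in (i). One time step changes them by $O(\D t)$ in $L^1$ on bounded intervals. By Helly's theorem, a subsequence converges in $L^1_{loc}$, at every time, to a function $U$ satisfying (i).

We have $|W_0^{n+1}-W_0^n|\le C(|s_n|+b_n)$. So by (b) we may also assume that the inlet states converge pointwise to a function $\widehat U_B$ of locally bounded variation. Its first two components equal $\rho_B$ and $m_B$ almost everywhere.

Let $(\eta,\zeta)$ be a convex entropy pair and let $\phi\ge0$. Put $\zeta_j^n=\zeta(\RP(W^n_j,W^n_{j+1};0))$ and $\zeta^n_{-1}=\zeta(W^n_0)$. Extend the data at time $t_n$ by $W_0^n$ on the left and by $U_*$ on the right, and solve the homogeneous system exactly for a time $\D t$. The waves do not meet, since $\Lambda\D t=\D x/2$. The average of $\eta$ over the cell $(x_{j-1},x_j]$ is then $\EE\,\eta(W_j')$. The entropy inequality for Riemann solutions therefore gives
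\[
\D x\big(\EE\,\eta(W_j')-\eta(W_j^n)\big)+\D t\,(\zeta_j^n-\zeta_{j-1}^n)\le0,\qquad0\le j\le N .
\]
For $j\ge1$, the difference $\eta(W_j^{n+1})-\eta(W_j')$ equals $\D t\,D\eta(W_j')G(x_j,W_j')+O(\D t^2)$. For $j=0$ it is $O(|s_n|+b_n)$. Multiply by $\phi_j^n$, sum by parts, and use (b). This gives
\begin{align*}
&\D x\sum_{n,j}(\phi_j^{n+1}-\phi_j^n)\,\eta(W_j^{n+1})+\D t\sum_{n,\,j<N}(\phi_{j+1}^n-\phi_j^n)\,\zeta_j^n
+\D x\,\D t\sum_{n,\,j\ge1}\phi_j^n\,D\eta(W_j')G(x_j,W_j')\\
&\qquad+\D x\sum_j\phi_j^0\,\eta(W_j^0)+\D t\sum_n\phi_0^n\,\zeta(W_0^n)\ \ge\ -\sum_nd_n(\eta,\phi)-O(\D x).
\end{align*}
By (a), $\sum_j(|\zeta_j^n-\zeta(W_j^n)|+|W_j'-W_j^n|)$ is bounded. So replacing $\zeta_j^n$ by $\zeta(W_j^n)$, and $W_j'$ by $W_j^n$, costs $O(\D x)$. The coefficients of $G$ are continuous almost everywhere. By dominated convergence and (c), we obtain \eqref{ent} with inlet state $\widehat U_B$. This proves existence, together with (i) and (ii).

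For (iii), let $t^N$ be the first time $t_p$ with $s_p\ne0$, and let $t^N=T$ if there is none. Pass to a subsequence with $t^N\to t_*$. By \eqref{inlet}, $\widehat U_B=U_B$ before $t_*$. For $t>t_*$, \eqref{inlet} bounds $\lambda(\widehat U_B(t))$ by the oscillation of $\lambda_B$ on $[t_*,t]$. Letting $t\downarrow t_*$ completes the proof. \qed

\section{Counterexamples}

Throughout this section, fix $0\le\vartheta\in C_c^1(0,1)$ with $\int\vartheta=1$.

\subsection{Choking in a semi-infinite nozzle}

It is classical that a steady Fanno flow has a maximal length; see \cite{Sha,YZ}. Averaging in time gives a similar obstruction for unsteady weak solutions.

\begin{proof}[Proof of Theorem \ref{choke}]
Suppose that $U$ is such a solution. Since $E$ is bounded, so are $\rho u^2$ and $P$. For a bounded $f$, put $f^T=T^{-1}\int f(\cdot,t)\vartheta(t/T)\,dt$. Along some sequence $T\to\infty$, the averages of $m$, $\rho u^2$ and $P$ have weak-$*$ limits $\overline m$, $\overline{\rho u^2}$ and $\overline P$ in $L^\infty(0,\infty)$.

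Let $0\le g\in C_c(0,\infty)$. Test the mass equation with $T^{-1}\vartheta(t/T)\,a(x)\int_x^\infty g$. This Lipschitz function is admissible by approximation. Since $a'+h_1a=0$, we get
\[
\int a\,m^Tg\,dx=a(0)\,m_B^T\int g\,dx+O(1/T).
\]
Hence $\overline m\ge m_1:=a(0)\inf m_B/\sup a>0$. From $\rho u^2\ge m^2/\sup\rho\ge(2m_1m-m_1^2)/\sup\rho$ we deduce
\[
\overline{\rho u^2}\ge m_1^2/\sup\rho>0 .
\]
Averaging the momentum equation in the same way gives, in distributions on $(0,\infty)$,
\begin{equation}\label{mom}
\big(\overline{\rho u^2}+\overline P\big)'=(h_1+h_2)\,\overline{\rho u^2}.
\end{equation}
By (A$_2$), $h_1$ and $h_2$ have finite limits at infinity. Since $a$ is bounded, $h_2(\infty)<0$. So $a=\alpha^2/h_2^2$ has a positive limit, and $\int_0^xh_1=\log(a(0)/a(x))$ is bounded. This forces $h_1(\infty)=0$. The right side of \eqref{mom} is therefore below a negative constant for large $x$. Thus $\overline{\rho u^2}+\overline P\to-\infty$, which is absurd.
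\end{proof}

\begin{exam}\label{ex}
Take $\alpha>0$, $q\equiv0$, $U_0\equiv U_*$ and $(\rho_B,m_B)\equiv(\rho_*,m_*)$. Let $a(x)=1+\mu\exp(-x)$ with $\mu\ge0$ small. The duct is straight if $\mu=0$ and strictly contracting otherwise.

Condition (A$_1$) holds with zero variation, and (A$_2$) holds with $a^*$ as small as we please. Since $0\le h_1\le\mu$ and $h_2\le-\alpha/\sqrt{1+\mu}$, the left side of (A$_3$) is at most $-\alpha u_*$. Condition (A$_4$) holds for $\epsilon'\le\frac12$ with any $\mathcal C<m_*/4$. For small $\mu$ this includes the particular $\mathcal C$ used in the proof in \cite{CHHQ}, which is proportional to $a^*$ divided by the margin in (A$_3$). By Theorem \ref{choke}, the solution asserted in \cite{CHHQ} does not exist.
\end{exam}

\begin{remark}
The case $\mu=0$ shows two gaps in \cite[Section 4.1]{CHHQ}. Friction changes the interior momentum by an amount of order $\D t$ at each step, while $m_B$ stays fixed. The inlet therefore emits waves of order $\D t$ at each step, but the boundary estimate there allows the functional to grow only by $O(\D x^2)$. Also, the state at $x=\infty$ drifts according to $u'=-\alpha u^2$. So a bound on the variation does not keep the solution near its initial state, as the proof of Theorem 4.1 there assumes.
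\end{remark}

\subsection{Sharpness of the length and time scales}

From now on $a\equiv1$, $q\equiv0$ and $\alpha>0$. Thus $\ve=\alpha$ and $G=-\alpha\rho u|u|(0,1,u)$.

\begin{thrm}\label{sharp}
There are $r_0,C>0$, depending only on $\gamma$ and $U_*$, with the following property. If a weak solution on $(0,L)\times(0,T)$ satisfies $|U-U_*|\le r\le r_0$, then $\ve T\le Cr$ or $\ve L\le Cr^2$.
\end{thrm}

\begin{proof}
The form $\ell$ in \eqref{ell} satisfies $\ell\,DF(U_*)=0$, so $\ell(F(U)-F(U_*))=O(r^2)$. The vector $(0,1,u_*)$ has $du=1/\rho_*$ and $dP=0$. Hence $\ell G\le-\ve/C$ if $r_0$ is small. For finite $L$ and $T$, test
\[
\big(\ell(U-U_*)\big)_t+\big(\ell(F(U)-F(U_*))\big)_x=\ell G
\]
with $\vartheta(x/L)\vartheta(t/T)$. This gives $\ve\le C(r/T+r^2/L)$, and the claim follows. Infinite $L$ or $T$ is handled by restriction and a limit.
\end{proof}

\subsection{The supersonic inlet}

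The last result uses the relative entropy method \cite{Daf,DiP}. The obstruction is the boundary entropy inequality of Dubois and LeFloch \cite{DL}.

\begin{thrm}\label{super}
Let $\delta,T>0$. There are a constant supersonic state $U_B$ and data $U_0$, with $U_0=U_B$ near $x=0$ and $\|U_0-U_*\|+|U_B-U_*|\le\delta$, such that no entropy solution on $(0,\infty)\times(0,T)$ with inlet state $U_B$ takes its values in a compact subset of $\{\rho>0,\ P>0\}$.
\end{thrm}

For small $\delta$, these data also satisfy (A$_1$)--(A$_4$).

\begin{proof}
Let $\eta=-\rho\log(P\rho^{-\gamma})/(\gamma-1)$ and $\zeta=u\eta$. The Hessian of $\eta$ is positive definite, and
\begin{equation}\label{Deta}
D\eta=\frac\rho P\Big(g(\rho,P)-\frac{u^2}2,\ u,\ -1\Big)
\end{equation}
for a function $g$. Put
\begin{align*}
\eta(U|W)&=\eta(U)-\eta(W)-D\eta(W)(U-W),\\
\zeta(U|W)&=\zeta(U)-\zeta(W)-D\eta(W)(F(U)-F(W)).
\end{align*}
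Let $\Gamma(s)$ be the integral curve of the first eigenvector through $U_*$, parametrized by $\lambda(\Gamma(s))=s$. Fix a small $r>0$. For $-r<s<0$, convexity gives
\[
\frac d{ds}\zeta\big(\Gamma(s)|\Gamma(-r)\big)=s\,\big(D\eta(\Gamma(s))-D\eta(\Gamma(-r))\big)\Gamma'(s)<0 .
\]
So $\zeta(U_*|\Gamma(-r))<0$. By continuity we can fix $U_B=\Gamma(r')$, with $0<r'<r$, such that $\zeta(U_B|\Gamma(-r))<0$.

Let $W(t)$ solve $W'=G(W)$ with $W(0)=\Gamma(-r)$. Its density $\rho_W$ and pressure $P_W$ are constant, and its velocity $w$ obeys $w'=-\alpha w|w|$. Choose $z>0$ and $t_1\in(0,T)$ with $\zeta(U_B|W(t))\le-z$ on $[0,t_1]$. Let $U_0=U_B$ on $[0,x_*)$ and $U_0=W(0)$ beyond, where $x_*>0$ is so small that
\[
y_0:=x_*\,\eta(U_B|W(0))<zt_1 .
\]

Suppose that $U$ is a solution as in the statement. Combining the entropy inequality with the weak formulation and using \eqref{Deta}, we get
\begin{align*}
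\eta(U|W)_t+\zeta(U|W)_x&\le\big(D\eta(U)-D\eta(W)\big)G(U)-\big(D\eta(W)\big)_t(U-W)\\
&=-\alpha\,\frac{\rho_W}{P_W}\,\rho\,(u-w)\big(u|u|-w|w|\big)\le0,
\end{align*}
with boundary flux $\zeta(U_B|W)$. By compactness of the range, $|\zeta(U|W)|\le C'\eta(U|W)$ for some $C'$. Hence $y_R(t)=\int_0^\infty\eta(U|W)\exp(-x/R)\,dx$ satisfies
\[
0\le y_R(t)\le y_0-zt+\frac{C'}R\int_0^ty_R\qquad\text{for almost every }t<t_1 .
\]
By Gronwall's inequality, $y_R(t)\le y_0\exp(C't/R)$. Letting $R\to\infty$ in the display gives $zt_1\le y_0$, a contradiction.
\end{proof}

\end{document}
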